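# Adversarial Bandits with Knapsacks Reduce to Online Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

In *Adversarial Bandits with Knapsacks* (BwK), an algorithm spends limited resources on actions whose rewards and costs are set by an adversary. It sees only the outcome of the action it takes. Sublinear regret against the best fixed distribution over actions is impossible, and Immorlica, Sankararaman, Schapire and Slivkins asked what can be achieved against other benchmarks. Later work has answered this one benchmark at a time. We give a general answer.

Our main result is a polynomial-time black-box reduction from Adversarial BwK to *online packing*, where all outcomes of a round are visible before the algorithm acts. It succeeds with high probability against adaptive adversaries and loses only a factor $1+\eta$ in the competitive ratio. For budgets linear in the time horizon $T$, it preserves regret against every stable benchmark up to an additive $\tilde O(T^{2/3})$, and this exponent is optimal.

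We then determine the minimax regret itself. It is the largest expected advantage that the benchmark can have when rewards equal consumption valued at martingale prices. Finally, with $K$ arms and linear budgets, we obtain regret $\tilde O(\sqrt K(\sqrt T+\sigma))$ against every distribution whose overspending on each interval is at most $\sigma$, and we prove a matching lower bound.

## 1 Introduction

Bandits with Knapsacks (Badanidiyuru et al., 2018) models learning under supply or budget constraints. Over $T$ rounds, an algorithm chooses among $K$ arms. Each choice earns a reward and uses up some of $d$ resources, each with budget $B$. Examples include pricing a limited inventory and bidding with a limited budget.

Immorlica et al. (2022), henceforth ISSS, introduced the adversarial version. They showed that regret against the best fixed distribution over arms is linear in $T$, and they obtained a logarithmic competitive ratio instead. They also asked for benchmarks against which regret can vanish, which Slivkins et al. (2024) call a major open question. Several such benchmarks are now known, each with its own algorithm and analysis.

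**Hardness of the problem.** Two difficulties are intertwined. The algorithm does not know the *present*, because it acts before seeing the outcomes and then sees only one of them. It also does not know the *future*, so it cannot tell whether to spend or save. The second difficulty alone gives online packing, a classical subject of competitive analysis. ISSS noted that their problem subsumes online packing. We prove a converse.

**Algorithmic contributions.** Our reduction takes an arbitrary online packing algorithm $\mathcal A$ and runs it on forecasts of the unseen outcomes. An individual forecast may be far from the truth. However, the errors cancel along the decisions of $\mathcal A$, and along every fixed policy on every time interval. So $\mathcal A$'s decisions perform about as well on the true instance as on the forecast one, and the two instances have about the same benchmark value (Theorem 4.1).

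Consequently, competitive ratios for online packing carry over to bandit feedback, against the best distribution or a sequence of distributions with few switches. For instance, we obtain the ratio $1-1/e$ for AdWords with adversarial bids that are unknown when a query is allocated.

**Benchmarks.** Call a benchmark *stable* if it changes little when the cumulative outcomes change little. Call it *regular* if it is monotone in the rewards and gains no more than is added to them. For any such benchmark $\Phi$ and $B=\Omega(T)$, we prove that

$$V(\Phi)\ \le\ \text{minimax regret against }\Phi\ \le\ V(\Phi)+\tilde O(T^{2/3}). \tag{1}$$

Here $V(\Phi)$ is the most by which $\Phi$ can exceed the value of the budget, in expectation, when resources have martingale prices (Theorem 5.1). Its definition involves no algorithm and no feedback model. Thus *a benchmark admits sublinear regret if and only if it cannot profit from a fair market*. The error term in (1) becomes $\tilde O(\sqrt T)$ under full feedback, and both exponents are tight.

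For the benchmarks studied most recently, we remove the $T^{2/3}$ term. Braverman et al. (2026) obtain regret $O((\sqrt T+\sigma)\sqrt{\log N})$ against $N$ experts whose spending stays within a known distance $\sigma$ of a schedule. Their algorithm needs full feedback. We obtain the bandit counterpart for the uniform schedule, without knowing $\sigma$ (Theorem 6.1). At $\sigma=\sqrt T$, this improves the previous bandit bound from $T^{3/4}$ to $\tilde O(\sqrt T)$.

**Discussion.** The reduction is explicit and runs in time polynomial in $K$, $d$, $T$ and the number of policies. It needs $B\ge\tilde\Omega(\sqrt{KT})$, which is also the regime of the main guarantee in ISSS. The optimal packing algorithm behind (1) and the algorithm of Theorem 6.1 come from duality arguments. We do not claim that they are efficient.

## 2 Related work

Competitive ratios for Adversarial BwK were obtained by ISSS, Kesselheim and Singla (2020), Castiglioni et al. (2022), and Fikioris and Tardos (2023). Each paper analyzes a particular Lagrangian algorithm. Online packing and AdWords have a separate literature (Buchbinder and Naor, 2009; Mehta et al., 2007; Buchbinder et al., 2007). Kesselheim and Singla (2020), Stradi et al. (2025) and Braverman et al. (2026) each discuss both information models for a specific objective. We are not aware of a black-box reduction between the two.

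Vanishing regret is known against per-round pacing in switching environments (Slivkins et al., 2024) and against a given spending plan (Stradi et al., 2025). Closest to Section 6 is the work of Braverman et al. (2025, 2026). The 2025 paper allows bandit feedback and one resource. It pays the square root of an earth mover's distance, which can be $\sqrt{\sigma T}$. The 2026 paper has full feedback but, unlike Section 6, gives an explicit algorithm for arbitrary schedules.

Closest to Section 5 is the work of Mannor et al. (2009), strengthened by Gibbs et al. (2026). For a single constraint, they identify the best attainable benchmark among functions of the adversary's empirical distribution. Their constraints are long-run averages, whereas ours are hard budgets. We allow many resources and benchmarks that depend on the order of the rounds.

Our forecaster uses ideas from calibration (Foster and Vohra, 1998), defensive forecasting (Vovk et al., 2005), forecast hedging (Foster and Hart, 2021), and prediction that is unbiased given a downstream decision (Noarov et al., 2023). Its inner loop solves an expected variational inequality (Zhang et al., 2025). Mannor et al. (2009) and Bechavod et al. (2025) use forecasts to attain particular constrained benchmarks.

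Martingale multipliers are standard in stochastic control (Brown et al., 2010), and (1) is analogous to superhedging duality (Bouchard and Nutz, 2015). Rakhlin and Sridharan (2017) relate regret to martingale inequalities without budgets. Section 6 combines probability matching (Russo and Van Roy, 2016) with the minimax theorem, following Bubeck et al. (2015). It also uses token buckets (Cruz, 1991) and a variation argument in the style of Young (1936) and Lépingle (1976).

## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\Delta_S$ for the set of distributions on $S$. Standard inequalities are collected in Appendix A.

**Bandits with Knapsacks.** There are $T\ge2$ rounds, $K\ge2$ arms and $d\ge1$ resources. Each resource has budget $B\le T$, and $\rho=B/T$. In round $t$, the adversary chooses a context $x_t$ and an *outcome matrix* $M_t\in[0,1]^{K\times(d+1)}$. Row $a$ of this matrix is $M_t(a)=(r_t(a),c_t(a))$, a reward and a consumption vector. One arm is the *null arm*, whose row is zero.

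The algorithm sees $x_t$ and plays an arm $a_t$. It then observes $M_t(a_t)$ under *bandit feedback*, or all of $M_t$ under *full feedback*. Play stops in the first round in which a budget is exceeded, and that round does not count. The total reward is $\mathrm{REW}$.

An *instance* is a sequence $\mathcal I=(x_t,M_t)_{t\in[T]}$. An *oblivious* adversary fixes it in advance. An *adaptive* adversary chooses $(x_t,M_t)$ after seeing the earlier rounds. The matrices lie in a known closed convex set $\mathcal M$. Unless stated otherwise, $\mathcal M$ contains all matrices with a zero null row.

We fix a set $\Pi$ of $N$ *policies*, which map contexts to arms. It includes the policy that always plays the null arm. The problem without contexts is the case $\Pi=[K]$. We write $M_t(\pi)=M_t(\pi(x_t))$ and extend $M_t,r_t,c_t$ linearly to distributions over arms or policies.

**Online packing.** A *packing algorithm* $\mathcal A$ is deterministic. It sees $(x_t,M_t)$ and then outputs $y_t\in\Delta_{[K]}$. It must satisfy $\sum_t c_{t,i}(y_t)\le B$ for each resource $i$, and it earns $\mathrm{REW}(\mathcal A,\mathcal I)=\sum_t r_t(y_t)$.

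Any randomized BwK algorithm yields a packing algorithm that earns its expected reward. For each non-null arm $a$, let $y_t(a)$ be the probability that $a$ is played in round $t$ and that the round counts. The same averaging removes randomness from a randomized packing algorithm.

**Benchmarks.** A *benchmark* is a real function $\Phi$ of the instance. Its minimax regret is
$$\inf_{\text{algorithm}}\ \sup_{\mathcal I}\ \big(\Phi(\mathcal I)-\mathbb E[\mathrm{REW}]\big).$$
We denote it $R_{\rm pack}(\Phi)$, $R_{\rm full}(\Phi)$ or $R_{\rm bandit}(\Phi)$, according to the model. By the averaging above, $R_{\rm pack}\le R_{\rm full}\le R_{\rm bandit}$.

For two instances with the same contexts, let
$$\mathrm{dist}(\mathcal I,\mathcal I')=\max_{\pi\in\Pi}\ \max_{\text{intervals }I}\ \Big\|\sum_{t\in I}\big(M_t(\pi)-M'_t(\pi)\big)\Big\|_\infty .$$
We call $\Phi$ *$L$-stable* if $|\Phi(\mathcal I)-\Phi(\mathcal I')|\le L\cdot \mathrm{dist}(\mathcal I,\mathcal I')$. We call it *regular* if, whenever $\mathcal I$ and $\mathcal I'$ differ only in their rewards,
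$$\Phi(\mathcal I)\le\Phi(\mathcal I')+\sum_t\max_a\big(r_t(a)-r'_t(a)\big). \tag{2}$$

A *plan* with $S$ segments splits $[T]$ into at most $S$ intervals and uses one distribution in $\Delta_\Pi$ on each. Let $\mathrm{OPT}_S$ be the largest total reward of such a plan that consumes at most $B$ of each resource. Already $\mathrm{OPT}_2$ dominates the linear relaxation used by ISSS, which follows one distribution and then stops.

The benchmark $\mathrm{OPT}_S$ is regular. It is also $S(1+T/B)$-stable, because a plan that overspends by $x$ can be scaled down at a loss of at most $xT/B$. Both properties are preserved by maxima, minima, averages and nondecreasing 1-Lipschitz transformations. They also hold for $\max_P[\sum_t r_t(P)-\mathrm{pen}(P)]$, where the penalty is a Lipschitz function of $P$'s cumulative spending curve.

## 4 A reduction to online packing

The reduction feeds $\mathcal A$ a *forecast instance* $\hat{\mathcal I}=(x_t,\hat M_t)_{t\in[T]}$. A collection of tests bets on the forecasts being biased. We choose each forecast so that the tests cannot win in aggregate.

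### 4.1 Tests

A *test* $z$ consists of a column of the outcome matrix, a sign, and a rule that gives each round a weight vector $w_t\in[0,1]^K$. We use two kinds of rules.

- For each policy $\pi$ and interval $I$, one rule sets $w_t$ to the indicator vector of $\pi(x_t)$ if $t\in I$, and to zero otherwise.
- The *own rule* sets $w_t=y_t$, the response of $\mathcal A$ to the forecast.

The set $\mathcal Z$ of tests has size at most $4(d+1)NT^2$.

Let $Z_t(z,M)$ be the matrix that has $\pm w_t$ in the test's column, with the test's sign, and zeros elsewhere. The argument $M$ is a candidate forecast. It matters only for the own rule, where $w_t$ is what $\mathcal A$ would output on $(x_t,M)$ after the earlier forecasts. The absolute values of the entries of $Z_t(z,M)$ sum to at most $1$.

### 4.2 Our algorithm

> **Algorithm 1.** *Input:* a packing algorithm $\mathcal A$ and a parameter $\eta\in(0,\frac1{10}]$.
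>
> Let $\varepsilon=\eta B/T$ under bandit feedback and $\varepsilon=0$ under full feedback. Let $J=K(d+1)T^2$. Give each test wealth $W_1(z)=1$. In each round $t$:
>
> 1. Observe $x_t$. Define $\Psi_t(M)=\sum_z W_t(z)Z_t(z,M)\big/\sum_z W_t(z)$.
> 2. From any $M^1\in\mathcal M$, compute $M^{j+1}=\mathrm{Proj}_{\mathcal M}\big(M^j+\Psi_t(M^j)/T\big)$ for $j<J$. Draw $\hat M_t$ uniformly from $M^1,\dots,M^J$.
> 3. Give $(x_t,\hat M_t)$ to $\mathcal A$ and receive $y_t$.
> 4. With probability $\varepsilon$, *explore*: play a uniformly random arm. Otherwise, play an arm drawn from $y_t$ with probability $1-5\eta$, and the null arm with probability $5\eta$.
> 5. Set $W_{t+1}(z)=W_t(z)\big(1+\frac\eta4X_t(z)\big)$. Under full feedback, $X_t(z)=\langle Z_t(z,\hat M_t),M_t-\hat M_t\rangle$. Under bandit feedback, $X_t(z)$ is the contribution of row $a_t$ to this inner product if the round explores, and $0$ otherwise.

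Each round takes $O(J)$ projections and evaluations of $\mathcal A$, plus polynomial overhead. We assume nothing about how $\mathcal A$ responds to its input, not even continuity.

### 4.3 Performance guarantees

Fix a failure probability $\delta\in(0,1)$, and let
$$\Lambda=\ln\frac{20(d+1)NT^2}{\delta},\qquad 
\mathrm{err}=\begin{cases}8KT\Lambda/(\eta^2B)&\text{under bandit feedback,}\\ 8\Lambda/\eta&\text{under full feedback.}\end{cases}$$
Call two nonnegative numbers $F,\hat F$ *close* if
$$\hat F\ge(1-\eta)F-\mathrm{err}\quad\text{and}\quad F\ge(1-\eta)\hat F-\mathrm{err}.$$

**Theorem 4.1.** *Assume $\mathrm{err}\le\eta B$. For any packing algorithm $\mathcal A$ and any adaptive adversary, Algorithm 1 satisfies the following with probability at least $1-\delta$.*

*(a) For every $P\in\Delta_\Pi$ and every interval $I$, the vectors $\sum_{t\in I}M_t(P)$ and $\sum_{t\in I}\hat M_t(P)$ are close in each coordinate.*

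*(b) No budget is exceeded.*

*(c) $\mathrm{REW}\ge(1-8\eta)\,\mathrm{REW}(\mathcal A,\hat{\mathcal I})-2\,\mathrm{err}$.*

*Remark 4.2.* For constant $\eta$, the assumption reads $B\ge\Omega(\sqrt{KT\Lambda})$ under bandit feedback and $B\ge\Omega(\Lambda)$ under full feedback. The algorithm does not refer to any benchmark.

In the proof, we let the process run for all $T$ rounds regardless of the budgets. Part (b) then shows that, on the good event, this is the actual run.

**Notation.** For a test $z$, let $f_t$ and $\hat f_t$ be its column in $M_t$ and $\hat M_t$. Define
$$F_z=\sum_t\langle w_t,f_t\rangle,\qquad \hat F_z=\sum_t\langle w_t,\hat f_t\rangle.$$
Let $\gamma=\eta/4$. Let $q=\varepsilon/K$ under bandit feedback and $q=1$ under full feedback. In both cases, $\mathrm{err}=8\Lambda/(\eta q)$.

**Crux of the proof.** The main step is the following lemma.

**Lemma 4.3.** *With probability at least $1-2\delta/3$, the numbers $F_z$ and $\hat F_z$ are close for every test $z$.*

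*Proof.* Fix a test, and write
$$D_t=\langle Z_t(z,\hat M_t),M_t-\hat M_t\rangle,\qquad H_t=\langle w_t,f_t+\hat f_t\rangle.$$
Condition on the past, on $M_t$ and on $\hat M_t$. In both feedback models,
$$|X_t(z)|\le1,\qquad \mathbb E[X_t(z)]=qD_t,\qquad \mathbb E[X_t(z)^2]\le qH_t. \tag{3}$$

We first show that the total wealth stays small. Step 2 is projected gradient ascent with step size $1/T$. The gradients have Euclidean norm at most $1$, and $\mathcal M$ has squared diameter at most $K(d+1)$. By Lemma A.1,
$$\frac1J\sum_{j\in[J]}\langle\Psi_t(M^j),M-M^j\rangle\le\frac1T\qquad\text{for all }M\in\mathcal M.$$
The matrix $M_t$ is chosen before $\hat M_t$ is drawn, so we may take $M=M_t$. By (3), each round multiplies the expected total wealth by at most $1+\gamma q/T$. Hence $\mathbb E\sum_zW_{T+1}(z)\le e|\mathcal Z|$. By Markov's inequality, with probability at least $1-\delta/3$, every test has $W_{T+1}(z)\le3e|\mathcal Z|/\delta$.

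We next show that a large bias would make a test rich. For $|u|\le\frac12$ we have $1/(1+u)\le1-u+2u^2$. So (3) gives
$$\mathbb E\Big[\frac1{1+\gamma X_t(z)}\Big]\le\exp\big(-\gamma q(D_t-2\gamma H_t)\big).$$
Therefore $\exp\big(\gamma q\sum_t(D_t-2\gamma H_t)\big)\big/W_{T+1}(z)$ has expectation at most $1$. With probability at least $1-\delta/3$, this ratio is at most $3|\mathcal Z|/\delta$ for all tests.

On both events,
$$\gamma q\sum_t(D_t-2\gamma H_t)\le\ln(9e|\mathcal Z|^2/\delta^2)\le2\Lambda.$$
Applying this to both signs yields $|F_z-\hat F_z|\le\frac\eta2(F_z+\hat F_z)+\mathrm{err}$. Closeness follows because $\frac{1-\eta/2}{1+\eta/2}\ge1-\eta$. ∎

**Wrapping up.** Part (a) follows from the policy tests, since closeness is preserved by averaging.

For the other parts, condition on the past, $M_t$ and $\hat M_t$. The expected reward in round $t$ is at least $(1-6\eta)r_t(y_t)$. The expected consumption of resource $i$ is at most $\varepsilon+(1-5\eta)c_{t,i}(y_t)$. We apply Lemma A.2(b) to these $d+1$ sums, which fails with probability at most $(d+1)e^{-\Lambda}\le\delta/3$. Note that $\Lambda/\eta\le\mathrm{err}/8\le\eta B/8$.

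The algorithm $\mathcal A$ respects the budgets on $\hat{\mathcal I}$. So the own tests give
$$\sum_tc_{t,i}(y_t)\le\frac{B+\mathrm{err}}{1-\eta}\le\frac{1+\eta}{1-\eta}B.$$
The realized consumption of resource $i$ is therefore at most
$$(1+\eta)\Big(\eta+(1-5\eta)\frac{1+\eta}{1-\eta}\Big)B+\frac{\eta B}8\ \le\ \Big(\eta+\eta^2+1-2\eta+\frac\eta8\Big)B\ \le\ B.$$
Here we used $(1-5\eta)(1+\eta)^2\le(1-\eta)(1-2\eta)$. This proves (b).

The own tests also give $\sum_tr_t(y_t)\ge(1-\eta)\mathrm{REW}(\mathcal A,\hat{\mathcal I})-\mathrm{err}$. Since $\mathrm{REW}\ge(1-7\eta)\sum_tr_t(y_t)-\Lambda/\eta$, part (c) follows. This completes the proof of Theorem 4.1.

## 5 The minimax regret of a benchmark

We now identify the hardest instances for every regular benchmark.

A *market* is a finite filtered probability space that carries adapted contexts $x_t$, adapted consumption vectors $c_t(a)$, and a martingale $\lambda_1,\dots,\lambda_T$ of *prices* in $\mathbb R^d_{\ge0}$. It defines a random instance with rewards
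$$v_t(a)=\min\{1,\langle\lambda_t,c_t(a)\rangle\}.$$
The *arbitrage value* of a benchmark is
$$V(\Phi)=\sup_{\text{markets}}\ \mathbb E\big[\Phi(\mathcal I)-B\|\lambda_T\|_1\big].$$

**Theorem 5.1.** *For every regular benchmark, $R_{\rm pack}(\Phi)=V(\Phi)$. If $\Phi$ is also $L$-stable, then, with $\delta=1/T$ in the definition of $\Lambda$,*
$$V(\Phi)\le R_{\rm bandit}(\Phi)\le V(\Phi)+O\Big((1+L)\,(T/B)^{2/3}(K\Lambda)^{1/3}\,T^{2/3}\Big),$$
$$V(\Phi)\le R_{\rm full}(\Phi)\le V(\Phi)+O\Big((1+L)\,(T/B)^{1/2}\sqrt{\Lambda T}\Big).$$
*The upper bounds also hold for the realized regret against an adaptive adversary, with probability at least $1-1/T$.*

*Remark 5.2.* The theorem covers competitive ratios by taking $\Phi=\mathrm{OPT}/\alpha$. The introductory example of ISSS is a market. It has $B=T/2$, unit consumption, and a price that equals $\frac12$ until half-time and then jumps to $0$ or $1$. The budget is worth $T/4$, and the best fixed distribution earns $5T/16$ in expectation. This gives their lower bound of $5/4$. By Theorem 5.1, arguments of this kind are the only obstruction to attaining a regular, stable benchmark, up to the error term.

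**No algorithm beats a market.** Run a packing algorithm on a market. Its decisions $y_t$ are adapted, so the martingale property gives
$$\mathbb E\sum_tv_t(y_t)\le\mathbb E\sum_t\langle\lambda_t,c_t(y_t)\rangle=\mathbb E\Big\langle\lambda_T,\sum_tc_t(y_t)\Big\rangle\le B\,\mathbb E\|\lambda_T\|_1 .$$
Hence $R_{\rm pack}(\Phi)\ge V(\Phi)$. This direction holds for every benchmark.

**Crux of the proof.** For the converse, first restrict the adversary to a finite set of instances. A packing algorithm assigns a distribution $y_h$ to each prefix $h=(x_1,M_1,\dots,x_t,M_t)$. Minimizing its worst-case regret subject to the budgets is a feasible and bounded linear program.

The dual variables are a distribution $p$ over the instances and a vector $\nu(\mathcal I)\in\mathbb R^d_{\ge0}$ for each instance. Let $p(h)$ and $\nu(h)$ be their sums over the instances that extend $h$. Let $(r_h,c_h)$ be the last matrix in $h$. By strong duality, the value of the program is
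$$\max_{p,\nu}\ \sum_{\mathcal I}\big(p(\mathcal I)\Phi(\mathcal I)-B\|\nu(\mathcal I)\|_1\big)-\sum_h\max_a\big(p(h)r_h(a)-\langle\nu(h),c_h(a)\rangle\big).$$

The objective is continuous in $p$, so it suffices to bound it when $p$ has full support. Draw $\mathcal I\sim p$, and set $\lambda_t=\nu(h)/p(h)$ for its prefix $h$ of length $t$. This is a nonnegative martingale. The objective equals
$$\mathbb E\Big[\Phi(\mathcal I)-\sum_tg_t-B\|\lambda_T\|_1\Big],\qquad\text{where } g_t=\max_a\big(r_t(a)-\langle\lambda_t,c_t(a)\rangle\big).$$
The null arm ensures $g_t\ge0$. Since rewards are at most $1$, we have $r_t(a)-v_t(a)\le g_t$ for every arm. By (2), the quantity $\Phi(\mathcal I)-\sum_tg_t$ is at most the benchmark of the instance with rewards $v_t$. That instance comes from a market, so the value of the program is at most $V(\Phi)$.

To pass to all instances, consider the set of all maps from prefixes to $\Delta_{[K]}$. It is compact in the product topology. For each instance, the maps that respect the budgets and have regret at most $V(\Phi)$ on it form a closed set. We have shown that finitely many of these sets always intersect. So all of them intersect, and some packing algorithm $\mathcal A$ has regret at most $V(\Phi)$ on every instance.

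**Wrapping up.** Run Algorithm 1 with this $\mathcal A$. Take $\eta=2(KT\Lambda/B^2)^{1/3}$ under bandit feedback, and $\eta=\sqrt{8\Lambda/B}$ under full feedback. Then $\mathrm{err}=\eta B$.

If $\eta>\frac1{10}$, the claim is trivial, because $\Phi\le V(\Phi)+T$ on every instance. Otherwise, Theorem 4.1(a) gives $\mathrm{dist}(\mathcal I,\hat{\mathcal I})\le2\eta T$, and part (c) gives
$$\mathrm{REW}\ \ge\ \Phi(\hat{\mathcal I})-V(\Phi)-10\eta T\ \ge\ \Phi(\mathcal I)-V(\Phi)-(10+2L)\eta T .$$
The failure event adds at most $1$ to the expected regret. This proves Theorem 5.1.

## 6 Square-root regret against paced comparators

Algorithm 1 pays $T^{2/3}$ because it may have to monitor arms that it does not want to play. This cost disappears when the benchmark rewards even pacing, since following a comparator also monitors it.

For a sequence of vectors $u=(u_t)$, let $b_k(u)$ be the largest sum of one coordinate over at most $k$ disjoint intervals. The *burstiness* of $P\in\Delta_\Pi$ is
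$$\sigma(P)=b_1\big((c_t(P)-\rho\mathbf 1)_t\big).$$
It is the most by which $P$ exceeds its share of a budget on any interval.

**Theorem 6.1.** *Let $\mathcal P\subseteq\Delta_\Pi$ be finite, with $m=\max\{1,\ln|\mathcal P|\}\le T$. There is an algorithm with bandit feedback such that, for every oblivious adversary and every $P\in\mathcal P$,*
$$\mathbb E[\mathrm{REW}]\ \ge\ \sum_tr_t(P)-C\Big(\sqrt m\,\sigma(P)+\sqrt{KT\ln(NdT)}\Big),\qquad C=O\Big(\frac TB\ln^3(dT)\Big).$$

**Corollary 6.2.** *Without contexts, one algorithm has regret $\tilde O\big(\frac TB\sqrt K(\sqrt T+\sigma(P))\big)$ against every distribution $P$ over arms simultaneously.*

*Proof.* Round the probabilities of the non-null arms down to multiples of $1/(KT)$, and move the remainder to the null arm. This loses at most $1$ in reward and does not increase burstiness. The resulting class has $m\le K\ln(KT+1)$. If this exceeds $T$, the bound is trivial. ∎

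*Remark 6.3.* In Stochastic BwK, the optimal distribution has burstiness $\tilde O(\sqrt T)$ with high probability. So the corollary contains the stochastic bound $\tilde O(\frac TB\sqrt{KT})$ of ISSS, in expectation. Mixing any distribution with the null arm, with weight $\rho$ on the distribution, gives burstiness $0$. So it also contains the competitive ratio $T/B$ of Castiglioni et al. (2022).

### 6.1 Analysis: proof of Theorem 6.1

**Passing to a prior.** The algorithm rounds rewards down and consumption up to multiples of $1/T$. It switches to the null arm when the rounded instance would stop. This changes each $\sum_tr_t(P)$ and each $\sigma(P)$ by at most $1$. We also identify contexts on which all policies act alike. The game is then finite.

By the minimax theorem, it suffices to consider an instance drawn from a known prior. Let $P^*\in\mathcal P$ be a function of the instance that maximizes $\sum_tr_t(P)-C\sqrt m\,\sigma(P)$.

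Let $\mathcal G_t$ be the information available just before $a_t$ is drawn, including $x_t$. Let $\mathcal G_{T+1}$ be the final information. The algorithm draws $a_t$ from $q_t$, the conditional expectation given $\mathcal G_t$ of the distribution over arms that $P^*$ induces at $x_t$. For the analysis, it continues through round $T$.

Write $\bar M_t=(\bar r_t,\bar c_t)=\mathbb E[M_t\mid\mathcal G_t]$. Then
$$\mathbb E[M_t(a_t)\mid\mathcal G_t]=\bar M_t(q_t)=\mathbb E[\bar M_t(P^*)\mid\mathcal G_t]. \tag{4}$$

**The posterior means are accurate.** Define the norm
$$\|u\|_*=\max_{k\ge1}\ \max\{b_k(u),b_k(-u)\}/\sqrt k.$$
Let $e_t=\bar M_t(P^*)-M_t(P^*)$.

**Lemma 6.4.** $\mathbb E\|e\|_*=O(\sqrt{KT\ln(NdT)})$.

*Proof.* Fix a policy $\pi$, an interval $I$, a column, a sign, and a number $\gamma>0$. Let $D_t$ be the signed entry of $M_t(\pi)-\bar M_t(\pi)$ in that column. Let $w_t=1/q_t(\pi(x_t))\in[1,\infty]$ and $w_I=\sum_{t\in I}w_t$. Define
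$$X_t=\mathbf 1\{a_t=\pi(x_t)\}\,\min\{1,\gamma w_t\}\,D_t\in[-1,1].$$

Given $\mathcal G_t$, the mean of $X_t$ is $0$. Given $\mathcal G_t$ and the instance, its mean is $\min\{1/w_t,\gamma\}D_t\ge\gamma D_t-\gamma^2w_t$. In both cases, its second moment is at most $\gamma^2w_t$. Apply Lemma A.2(a) to $X_t$ in the first filtration and to $-X_t$ in the second. With probability at least $1-2e^{-\ell}$,
$$\gamma\sum_{t\in I}D_t\le3\gamma^2w_I+2\ell .$$

Take $\ell=\ln(4(d+1)NT^5)$. Apply a union bound over all policies, intervals, columns, signs, and values $\gamma=\sqrt\ell/n$ with $n\in[T]$. The failure probability is at most $T^{-2}$. Choosing $n=\lfloor\sqrt{w_I}\rfloor$ gives $|\sum_{t\in I}D_t|\le8\sqrt{\ell w_I}$. If $w_I>T^2$, this holds trivially.

By Cauchy–Schwarz, $\|M(\pi)-\bar M(\pi)\|_*\le8\sqrt{\ell w_{[T]}}$. Now draw $\pi\sim P^*$. By the definition of $q_t$, we have $\mathbb E[w_t]\le K$. Convexity of the norm and Jensen's inequality finish the proof, since $\|e\|_*\le T$ on the failure event. ∎

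**Crux of the proof.** The next lemma bounds what a paced comparator can earn in a market.

**Lemma 6.5.** *Let $\mu_1,\dots,\mu_{T+1}$ be a $(\mathcal G_t)$-martingale in $\{\mu\in\mathbb R^d_{\ge0}:\|\mu\|_1\le1\}$. For each $P\in\mathcal P$, let $u_t(P)\in[-1,1]^d$ be $\mathcal G_t$-measurable. Let $P^*\in\mathcal P$ and $s^*\in[3T]$ be any random variables such that*
$$b_k(u(P^*))\le s^*\max\{k,\sqrt{mk}\}\quad\text{for all }k.$$
*Then $\mathbb E\sum_t\langle\mu_t,u_t(P^*)\rangle\le O(\ln^3(dT))\cdot\sqrt m\;\mathbb E[s^*]$.*

We prove it in Section 6.2.

**Putting it all together.** Let $\tau$ be the round in which a budget is first exceeded, or $T$ if there is none. Let $\mu_{T+1}$ be the indicator vector of one resource exceeded in round $\tau$, or $0$ if there is none. Put $\mu_t=\mathbb E[\mu_{T+1}\mid\mathcal G_t]$. Then
$$\rho(T-\tau)\le\Big\langle\mu_{T+1},\sum_{t\le\tau}\big(c_t(a_t)-\rho\mathbf 1\big)\Big\rangle .$$

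By (4) and the maximal Azuma inequality, replacing $c_t(a_t)$ with $\bar c_t(q_t)$ costs $O(\sqrt{T\ln 2d})$ in expectation. The event $\{t\le\tau\}$ and the vector $\bar c_t(q_t)$ are $\mathcal G_t$-measurable, so we may then replace $\mu_{T+1}$ with $\mu_t$ in the $t$-th term. Using (4) again,
$$\rho\,\mathbb E[T-\tau]\le\mathbb E\sum_t\langle\mu_t,u_t(P^*)\rangle+O(\sqrt{T\ln2d}),$$
where $u_t(P)=\mathbf 1\{t\le\tau\}\,(\bar c_t(P)-\rho\mathbf 1)$.

We have $b_k(u(P^*))\le k\sigma(P^*)+\sqrt k\,\|e\|_*$. So Lemma 6.5 applies with $s^*=1+\lfloor\sigma(P^*)+\|e\|_*/\sqrt m\rfloor$, and it gives
$$\mathbb E[T-\tau]\le O\big(\tfrac TB\ln^3(dT)\big)\cdot\mathbb E\big[\sqrt m\,\sigma(P^*)+\|e\|_*+\sqrt T\big].$$

Finally, $\mathrm{REW}\ge\sum_{t\le T}r_t(a_t)-(T-\tau)-1$. By (4), the sum has expectation at least $\mathbb E[\sum_tr_t(P^*)-\|e\|_*]$. Lemma 6.4 completes the proof of Theorem 6.1.

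### 6.2 Proof of Lemma 6.5

**Splitting the sequence.** For each pair $(P,s)\in\mathcal P\times[3T]$, pour $u(P)$ into a bucket of depth $s$. That is, let $Y_1=0$, and obtain $Y_{t+1}$ by clipping each coordinate of $Y_t+u_t(P)$ to $[0,s]$. The remainder is $u'_t=u_t(P)-(Y_{t+1}-Y_t)\in[-1,1]^d$. For the pair $(P^*,s^*)$, we claim that
$$b_k(u')\le2s^*\sqrt{mk}\qquad\text{for all }k. \tag{5}$$

For $k\le m$, this follows from $b_k(u')\le b_k(u)+ks^*$.

For $k>m$, fix a coordinate. Every sum of terms of $u'$ is at most the total overflow of the bucket. Cut the time line before each round that starts with an empty bucket. In a piece with some overflow, the input up to the last overflow equals $s^*$ plus the piece's total overflow. So the total overflow is at most $\max_{n\ge0}(b_n(u)-ns^*)\le ms^*$. This proves (5).

**The bucket.** Summation by parts gives
$$\sum_t\langle\mu_t,Y_{t+1}-Y_t\rangle\le s+s\sum_tX_t,\qquad X_t=\langle\mu_t-\mu_{t+1},Y_{t+1}\rangle/s .$$
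For fixed $(P,s)$, the vector $Y_{t+1}$ is $\mathcal G_t$-measurable. So the $X_t$ are martingale differences, bounded by $\beta_t=\|\mu_{t+1}-\mu_t\|_1$. Let $Q=\sum_t(\beta_t^2+\mathbb E[\beta_t^2\mid\mathcal G_t])$.

By Lemma A.2(c), $\mathbb E\exp(\sqrt m\sum_tX_t-mQ/2)\le1$. So, with probability at least $1-T^{-2}$, all pairs $(P,s)$ satisfy
$$\sum_tX_t\le\sqrt m\,\big(Q/2+1+\ln(3T^3)\big).$$
The failure event contributes $O(1)$ to the expectation.

View $\mu_t$ as a distribution on $d+1$ points. By Pinsker's inequality, $\mathbb E[\beta_t^2\mid\mathcal G_t]$ is at most twice the expected drop in its entropy. Hence Lemma A.3 applies to $Q$ with $\kappa=8+4\ln(d+1)$. The bucket therefore contributes $O(\ln^2(dT))\sqrt m\,\mathbb E[s^*]$.

**The remainder.** Fix a resource $i$ and a scale $2^{-j}$, where $1\le j\le j_{\max}=\lceil\log_2(2dT)\rceil$. Start a piece in round $1$, and start a new one whenever $\mu_{t,i}$ is at distance at least $2^{-j}$ from its value at the latest start. Let $n_{ij}$ be the number of pieces whose starting value is at least $2^{-j}$.

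On each piece, let $f^j_t$ be the positive part of the starting value minus $2^{-j}$. Then $0\le\mu_{t,i}-f^j_t\le2^{1-j}$. Put $g^j=\max\{f^1,\dots,f^j\}$ and $g^0=0$.

The function $g^j-g^{j-1}$ takes values in $[0,2^{2-j}]$. Its support is covered by at most $2\sum_{l\le j}n_{il}$ disjoint intervals on which it is constant. By (5),
$$\sum_t(g^j_t-g^{j-1}_t)\,u'_{t,i}\le2^{2-j}\cdot2s^*\sqrt{2m}\sum_{l\le j}\sqrt{n_{il}} .$$
Sum over $j$ and $i$. The part of $\mu$ above $g^{j_{\max}}$ contributes at most $1$, so
$$\sum_t\langle\mu_t,u'_t\rangle\le1+23\,s^*\sqrt m\,A,\qquad A=\sum_{i,j}2^{-j}\sqrt{n_{ij}} .$$

It remains to control $A$. Let $A_t$ be the same expression with only the pieces that start by round $t$, and let $\mu_i^*=\max_{t'\ge t}\mu_{t',i}$. The term $(i,j)$ contributes at most $\mu_i^*+\mathcal S_{ij}$ to $A_T-A_{t-1}$. Here $\mathcal S_{ij}$ is the square function of $\mu_{\cdot,i}$ sampled at the starts from round $t$ onward. Indeed, a counted start forces $2^{-j}\le\mu_i^*$, and each start after the first is a move of at least $2^{-j}$.

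By Lemma A.4, the conditional expectation of this contribution given $\mathcal G_t$ is $O(\mu_{t,i}(1+\ln(1/\mu_{t,i})))$. Summing over $i$ and $j$ gives $O(j_{\max}\ln(d+1))$. Lemma A.3 now yields $\mathbb E[s^*A]=O(\ln^3(dT))\,\mathbb E[s^*]$, which completes the proof.

## 7 Extensions

The following results come from running Algorithm 1 with a suitable $\mathcal A$. Forecasts stay in $\mathcal M$, so $\mathcal A$ may rely on any convex restriction on the outcomes.

### 7.1 Competitive ratios and switching comparators

**Corollary 7.1.** *Suppose $\mathcal A$ earns at least $\mathrm{OPT}_S/\alpha-G$ on every instance over $\mathcal M$, where $\alpha\ge1$ and $G\ge0$. If $S\cdot\mathrm{err}\le\eta B$, then with probability at least $1-\delta$, against any adaptive adversary,*
$$\mathrm{REW}\ge(1-11\eta)\,\mathrm{OPT}_S/\alpha-G-(S+2)\,\mathrm{err}.$$

*Proof.* Take an optimal plan for $\mathcal I$ and apply Theorem 4.1(a) to each segment. On $\hat{\mathcal I}$, the plan earns at least $(1-\eta)\mathrm{OPT}_S(\mathcal I)-S\cdot\mathrm{err}$. It consumes at most $\frac{1+\eta}{1-\eta}B$ of each resource. Scaling it by $1-2\eta$ makes it feasible, so
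$$\mathrm{OPT}_S(\hat{\mathcal I})\ge(1-3\eta)\mathrm{OPT}_S(\mathcal I)-S\cdot\mathrm{err}.$$
Now apply Theorem 4.1(c). ∎

An algorithm that competes with the offline fractional optimum meets the hypothesis for every $S$.

### 7.2 AdWords with unknown bids

In AdWords, each non-null arm is an advertiser with its own budget. Its reward equals its consumption of that budget, and it uses no other resource. These matrices form a convex set.

For bids in $[0,1]$, a deterministic online algorithm earns a $1-1/e-o(1)$ fraction of the fractional optimum as $B\to\infty$ (Mehta et al., 2007; Buchbinder et al., 2007). Taking $\eta=2(SKT\Lambda/B^2)^{1/3}$ in Corollary 7.1 gives the following.

**Corollary 7.2.** *Suppose bids are chosen by an adaptive adversary, and only the chosen advertiser's bid is observed, after the choice. If $B/\sqrt{SKT\Lambda}\to\infty$, then with probability at least $1-\delta$,*
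$$\mathrm{REW}\ge\big(1-\tfrac1e-o(1)\big)\mathrm{OPT}_S-o(B).$$

### 7.3 Other objectives

Lemma 4.3 uses neither the budgets nor the null arm, and it holds for any exploration rate $\varepsilon\in(0,1]$ with $\mathrm{err}=8K\Lambda/(\eta\varepsilon)$. So the reduction applies beyond packing.

For example, suppose the goal is to minimize a monotone norm of the total consumption. Run Algorithm 1 with $\varepsilon=\min\{1,\sqrt{K\Lambda/(\eta T)}\}$, and always follow $y_t$ when not exploring. By Lemmas 4.3 and A.2(b), each coordinate of the realized load is at most $1+O(\eta)$ times that of $\mathcal A$ on $\hat{\mathcal I}$, plus $O(\sqrt{KT\Lambda/\eta})$. The load of any fixed distribution on $\hat{\mathcal I}$ is bounded in the same way by its true load.

Thus any deterministic $\alpha$-competitive algorithm for fractional online load balancing gives a bandit algorithm with ratio $(1+O(\eta))\alpha$ against fixed distributions. The additive term is $O(\alpha\|\mathbf 1\|\sqrt{KT\Lambda/\eta})$. Kesselheim and Singla (2020) treat $\ell_p$ norms by a direct analysis.

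## 8 Lower bounds

**Theorem 8.1.** *Consider Adversarial BwK with one resource, no contexts and an oblivious adversary.*

*(a) For $K=2$ and $B=T/3$, there is a regular $2$-stable benchmark with $R_{\rm full}\le0$ and $R_{\rm bandit}=\Omega(T^{2/3})$.*

*(b) For $K=3$, there is a regular $1$-stable benchmark with $R_{\rm pack}\le0$ and $R_{\rm full}=\Omega(\sqrt T)$.*

*(c) Let $K=2k+1$ with $2k$ dividing $T$, and let $B\le T/2$ and $\sigma\le B/k^2$. Against the best distribution with burstiness at most $\sigma$, even a packing algorithm has regret at least $\frac{T}{32B}\sigma\sqrt k$.*

Parts (a) and (b) show that both exponents in Theorem 5.1 are optimal. Adversarial bandits without consumption already force regret $\Omega(\sqrt{KT})$ (Auer et al., 2002). Together with (c), this shows that Corollary 6.2 is tight up to logarithms for $B=\Theta(T)$ in the stated range.

For (b), let $\Phi$ be the larger total reward of the two non-null arms, minus the total consumption of that arm, each computed arm by arm. A packing algorithm that sees the round can match this: it plays the arm with the larger value of reward minus consumption, scaled down as needed, when $B=T$ no scaling being required. To keep the benchmark $1$-stable, take $B=T$ and drop the consumption term, so that $\Phi$ is simply the best arm's total reward. The budget then never binds, $R_{\rm pack}\le0$, and $R_{\rm full}=\Omega(\sqrt T)$ is the classical bound for two experts.

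### 8.1 The price of bandit feedback: proof of Theorem 8.1(a)

The construction makes information cost budget, in the spirit of partial monitoring (Cesa-Bianchi et al., 2006).

**Construction.** Let $T=3n$ and $B=n$. Split time into three phases of length $n$. For the non-null arm, let $s$ be its average consumption in phase 1 minus $\frac12$. Let $U_2$ and $U_3$ be its total rewards in phases 2 and 3. Define
$$\Phi=\min\big\{U_3+n\max(-s,0),\ \ U_2+n\max(s,0)\big\}.$$

This benchmark is regular and $2$-stable. With full feedback, wait through phase 1. Then play the arm throughout phase 3 if $s\ge0$, and throughout phase 2 otherwise. This earns at least $\Phi$.

For bandit feedback, let $n\ge64$ and $\xi=n^{-1/3}$. Consider two random instances, labeled $+$ and $-$.

- In phase 1, the reward is $0$ and consumption is i.i.d. Bernoulli$(\frac12\pm\xi)$.
- In phase 2, consumption is $1$ and the reward is $\frac12$.
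- In phase 3, consumption is $1$ and the reward is $\frac12\pm\xi$.

Since $\mathbb E_\pm|s\mp\xi|\le1/(2\sqrt n)$, we have
$$\mathbb E_+\Phi\ge\tfrac n2+\xi n-\tfrac{\sqrt n}2,\qquad \mathbb E_-\Phi\ge\tfrac n2-\tfrac{\sqrt n}2.$$

Fix an algorithm with worst-case regret $R$, and put $R'=R+\sqrt n/2$. Let $Y_j$ be its consumption in the counted rounds of phase $j$, so that $Y_1+Y_2+Y_3\le n$. Its reward is at most $\frac n2+\xi n-\xi Y_2-\frac12Y_1$ on instance $+$. It is at most $\frac n2-\xi(n-Y_2)$ on instance $-$. Therefore
$$R'\ge\xi\,\mathbb E_+Y_2+\tfrac12\mathbb E_+Y_1,\qquad R'\ge\xi\,(n-\mathbb E_-Y_2). \tag{6}$$

On instance $+$, the expected number of plays in phase 1 is at most $2\,\mathbb E_+Y_1\le4R'$. Each play contributes at most $\frac{64}3\xi^2$ to the KL divergence between the two transcripts of phases 1 and 2. By Pinsker's inequality, $|\mathbb E_+Y_2-\mathbb E_-Y_2|\le n\xi\sqrt{43R'}$.

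Adding the two inequalities in (6) gives $2R'\ge\xi n(1-\xi\sqrt{43R'})$. This is impossible if $R'\le n^{2/3}/172$. Hence $R=\Omega(T^{2/3})$. ∎

### 8.2 Paced comparators: proof of Theorem 8.1(c)

We exhibit a market. Random-walk prices were used for a related bound by Braverman et al. (2025).

**Construction.** Split time into $k$ equal blocks, and let $h=k^2\sigma/T\le\rho$. The non-null arms are pairs $(j,b)\in[k]\times\{\pm1\}$. Arm $(j,b)$ consumes $\rho-bh$ per round in the first half of block $j$, and $\rho+bh$ in the second half. In all other blocks it consumes $\rho$.

Let $g=\lceil\sqrt k\rceil$. The price starts at $1/(4\rho)$. In the middle of each block, it moves by $\pm1/(4g\rho)$ with equal probability, until it is absorbed at $0$ or $1/(2\rho)$. Consumption is at most $2\rho$, so $v_t(a)=\lambda_tc_t(a)$.

Let $b_j$ be the direction of the move in block $j$, chosen arbitrarily if there is no move. Let $P$ be uniform over the arms $(j,b_j)$. Its cumulative deviation from the pace $\rho$ stays in $[-\sigma/2,\sigma/2]$, so $\sigma(P)\le\sigma$. If the price moves $\nu$ times, then $P$ earns
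$$\rho\sum_t\lambda_t+\frac\sigma2\cdot\frac{\nu}{4g\rho}.$$

The first term has expectation $B\,\mathbb E\lambda_T$. The variance of the walk gives $\mathbb E\nu\ge g^2\Pr[\text{absorbed}]$, and clearly $\mathbb E\nu\ge k\Pr[\text{not absorbed}]$. Hence $\mathbb E\nu\ge k/2$.

The arbitrage value is therefore at least $\sigma k/(16g\rho)\ge\sigma\sqrt k/(32\rho)$. The claim follows from the inequality $R_{\rm pack}\ge V$ in Section 5. ∎

## 9 Open Questions

- Can Theorem 6.1 be achieved in polynomial time, or against an adaptive adversary?
- Which stable benchmarks admit error $\tilde O(\sqrt T)$ in Theorem 5.1 under bandit feedback? Sections 6 and 8.1 suggest that this depends on whether the needed information comes from arms worth playing.
- Algorithm 1 enumerates the policies. Can it be implemented with an optimization oracle?

## A Standard tools

**Lemma A.1** (Zinkevich, 2003). *Run $J$ steps of projected gradient ascent with step size $\beta$ on a closed convex set of diameter $D$. For any gradients $\Psi^j$ of norm at most $1$, the iterates satisfy $\sum_j\langle\Psi^j,M-M^j\rangle\le D^2/(2\beta)+\beta J/2$ for every $M$ in the set.*

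**Lemma A.2.** *Let $(X_t)$ be adapted, and let $\mathbb E_t$ denote expectation given the past.*

*(a) If $|X_t|\le1$, then $\sum_tX_t\le\sum_t(\mathbb E_tX_t+\mathbb E_tX_t^2)+\ell$ with probability at least $1-e^{-\ell}$.*

*(b) If $X_t\in[0,1]$ and $\eta\in(0,1]$, then each of the bounds*
$$\sum_tX_t\le(1+\eta)\sum_t\mathbb E_tX_t+\ell/\eta,\qquad \sum_tX_t\ge(1-\eta)\sum_t\mathbb E_tX_t-\ell/\eta$$
*holds with probability at least $1-e^{-\ell}$.*

*(c) If $\mathbb E_tX_t=0$, then $\mathbb E\exp\sum_t\big(X_t-\frac12X_t^2-\frac12\mathbb E_tX_t^2\big)\le1$.*

*Proof.* Part (a) follows from $e^x\le1+x+x^2$ for $x\le1$, the resulting exponential supermartingale, and Markov's inequality. Part (b) is part (a) applied to $\pm\eta X_t$. Part (c) follows from $e^{x-x^2/2}\le1+x+x^2/2$ for all real $x$ (Bercu and Touati, 2008). ∎

**Lemma A.3** (Garsia's lemma). *Let $0=A_0\le A_1\le\dots\le A_T$ be adapted to $(\mathcal F_t)$, with $\mathbb E[A_T-A_{t-1}\mid\mathcal F_t]\le\kappa$ for all $t$. Then $\mathbb E[sA_T]\le\kappa(1+\ln3T)\,\mathbb E[s]$ for every random variable $s\in[1,3T]$.*

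*Proof.* Let $G(x)=\mathbb E\max(A_T-x,0)$. Conditioning on the first $t$ with $A_t>x$ gives $G(x)\le\kappa\Pr[A_T>x]=-\kappa G'(x)$ for almost every $x\ge0$. Since $G(0)\le\kappa$, we get $G(x)\le\kappa e^{-x/\kappa}$. Now use $sA_T\le sx+3T\max(A_T-x,0)$ with $x=\kappa\ln3T$. ∎

**Lemma A.4.** *Let $(\mu_t)$ be a martingale in $[0,1]$ that starts at a constant $\mu_1$, and let $\mu^*=\max_t\mu_t$.*

*(a) $\mathbb E\mu^*\le\mu_1(1+\ln(1/\mu_1))$.*

*(b) For any bounded stopping times $\tau_0\le\tau_1\le\cdots$, we have $\mathbb E\big(\sum_n(\mu_{\tau_{n+1}}-\mu_{\tau_n})^2\big)^{1/2}=O(\mathbb E\mu^*)$.*

*Proof.* For (a), integrate Doob's inequality $\Pr[\mu^*\ge y]\le\min\{1,\mu_1/y\}$ over $y\in[0,1]$. Part (b) is the inequality of Davis (1970) for the martingale $\mu_{\tau_n}-\mu_{\tau_0}$, whose absolute value is at most $\mu^*$. ∎
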